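\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\td}{\mathop{\rm td}\nolimits}

\begin{document}

\centerline{\huge Long knight moves in chromatic cohomology}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The chromatic cohomology of a graph over $\Q[x]/(x^m)$ is the first page of a
spectral sequence converging to the space spanned by the proper $m$-colorings.
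For $m=2$ the knight move theorem of M.~Chmutov, S.~Chmutov and Y.~Rong says that
only the first differential can be non-zero. We determine how long the spectral
sequence can be for every $m\geqslant 3$. On graphs with $n$ vertices its maximal
length has order $n$. It has order $\sqrt n$ on planar graphs and on every proper
minor-closed class containing them. On all other minor-closed classes it is
$O(\log n)$, and this order is reached in tree-width three. As a corollary, every
differential is non-zero for some planar graph. We also identify the page on
which the top class dies with the Nullstellensatz degree of the coloring problem,
and show that among Poincar\'e duality algebras with a semisimple deformation the
length is bounded only in dimension at most two.
\end{abstract}

\section*{Introduction}

Helme-Guizon and Rong \cite{HGR1,HGR2} attached to a graph $\G$ and a graded
commutative algebra $\A$ a bigraded cohomology. Its graded Euler characteristic is
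the value of the chromatic polynomial at the graded dimension of $\A$. The basic
examples are the algebras $\A_m=\Q[x]/(x^m)$. Replacing the relation $x^m=0$ by
$x^m=1$ adds a second differential $\Phi$ to the differential $d$. This gives a
spectral sequence from the chromatic cohomology to the space spanned by the proper
$m$-colorings of $\G$. Its $r$-th differential cancels a class of bidegree $(i,j)$
against a class of bidegree $(i+1,j-rm)$. We call such a pair a {\it knight move
of length} $r$.

For $m=2$, Chmutov, Chmutov and Rong \cite{CCR}, following Lee's work on
alternating links \cite{Lee}, proved that every knight move has length one. They
deduced that the chromatic polynomial determines the ranks of the cohomology, and
Lowrance and Sazdanovi\'c \cite{LS} extended this to integer coefficients. The
proof uses the fact that the cohomology lies on two diagonals, which fails for
larger $m$. Over $\A_3$ the cohomology is in fact not determined by the chromatic
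polynomial \cite{PPS}. This leaves the question of what replaces the knight move
theorem: how long can the moves be, and which property of a graph makes them long?
Manolescu and Marengon \cite{MM} asked whether arbitrarily long moves occur for
knots, after finding one of length two.

We answer the question for graphs, for every $m\geqslant 3$ (Theorem \ref{main}).
The maximal length of a knight move on graphs with at most $n$ vertices is as
follows.
\begin{center}\begin{tabular}{l||c|c}
Class of graphs & $m=2$ & $m\geqslant 3$\\
\hline\hline
all graphs & $1$ & $\Theta(n)$\\
a proper minor-closed class containing all planar graphs & $1$ & $\Theta(\sqrt n)$\\
graphs of tree-width at most $w$, for a fixed $w\geqslant 3$ & $1$ & $\Theta(\log n)$
\end{tabular}\end{center}
The governing property is tree-width. After maximizing over subdivisions of a
graph, the length lies between a power of its tree-width $w$ and $O(w\log n)$
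(Corollary \ref{treewidth}). The failure of the knight move theorem is not
special to $\A_m$ (Theorem \ref{frobenius}).

The upper bounds come from fixing the colors of the vertices one at a time. This
is the Karoubi envelope argument of Bar-Natan and Morrison \cite{BNM}, with the
denominators of the projectors kept track of in the manner of Alishahi and Dowlin
\cite{AD}. The lower bounds start from the observation that the dual of the
deformed differential presents Bayer's ideal of $m$-colorings \cite{Ba}. If $\G$
is not $m$-colorable, the move starting at the top class has length $1/m$ times
the degree of a shortest Nullstellensatz certificate (Theorem \ref{null}). These
certificates were studied in \cite{DLMM}, and linear lower bounds for their degree
were proved in \cite{LN,AO,CRNPR}. Through Theorem \ref{null} those results also
give the lower bound in the first row of the table.

This does not suffice for the other rows, since planar graphs and graphs of
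tree-width three are $m$-colorable for $m\geqslant 4$. The new ingredient is a
torsion class, built from divided differences, which makes a vertex of degree
three behave as if there were only three colors. We combine it with a parity
argument on triangulated surfaces, as in Sperner's lemma. To bound the order of
the class we use the method of designs and local reductions from proof complexity
\cite{Gr,BP,BGIP}.

We do not determine which classes of bounded tree-width have moves of bounded
length. Our constants are far from optimal, and we prove nothing about knots.

\section{Definitions and preliminary results}

Graphs are finite and simple, except that contracting an edge may create multiple
edges. Let $\G$ have vertex set $V$, with $|V|=n$, and ordered edges. A {\it state}
is a spanning subgraph of $\G$. Let $\A$ be a commutative unital algebra over a
commutative ring $R$, free of finite rank. To a state we assign the tensor product
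over $R$ of copies of $\A$, one for each connected component. The cochain group
$C^i(\G;\A)$ is the direct sum of these modules over the states with $i$ edges.

The differential adds an edge $e$ to a state $s$ in all possible ways, with the
sign $(-1)^k$, where $k$ is the number of edges of $s$ preceding $e$. It multiplies
the two tensor factors if $e$ joins two components, and is the identity otherwise.
Up to isomorphism the complex does not depend on the order of the edges
\cite{HGR1,HGR2}. For $a\in\A$ and $v\in V$, multiplying by $a$ the factor whose
component contains $v$ is a chain map, denoted by $a_v$. For $\A=\A_m$ with
$\deg x=1$ we write $d$ for the differential and $H^{i,j}(\G)$ for the cohomology.
We always assume $m\geqslant 2$.

The {\it tree-depth} $\td(\G)$ is $0$ for the empty graph and
$1+\min_v\td(\G-v)$ for a connected graph. In general it is the maximum over the
components. For a connected graph $\Lambda$ with $N\geqslant 3$ vertices, let
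$\partial U$ be the set of edges with exactly one end in the vertex set $U$, and put
$$\beta(\Lambda):=\min\{\,|\partial U|\ :\ N/3\leqslant |U|\leqslant 2N/3\,\}.$$

We use the following results.
\begin{itemize}
\item For an edge $e$ there is a long exact sequence \cite{HGR2}
$$\cdots\to H^{i-1}(\G-e)\stackrel{\mu}{\to}H^{i-1}(\G/e)\to H^i(\G)\to H^i(\G-e)\to\cdots$$
over any $\A$. Up to sign, $\mu$ is induced by identifying the ends of $e$.
\item A graph of tree-width $w\geqslant1$ has tree-depth $O(w\log n)$ \cite{BGHK}.
\item In a proper minor-closed class every graph can be cut into components with at
most $2n/3$ vertices by deleting $O(\sqrt n)$ vertices \cite{AST}. By recursion, its
tree-depth is $O(\sqrt n)$.
\item There are $c,\theta>0$ such that a graph of tree-width $w$ contains as a minor
every planar graph with at most $cw^\theta$ vertices \cite{CC,RST}. In particular, a
minor-closed class that omits a planar graph has bounded tree-width.
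\item There is $c>0$ such that for every large even $N$ some connected cubic graph
with $N$ vertices has $\beta\geqslant cN$ \cite{Bo}.
\end{itemize}

\section{The differentials $\Phi$ and $\Phi+d$}

\begin{defin}
The map $\Phi\colon C^{i,j}(\G;\A_m)\to C^{i+1,j-m}(\G;\A_m)$ adds edges with the same
signs as $d$. If the new edge joins components labeled $x^a$ and $x^b$ with
$a+b\geqslant m$, the new component is labeled $x^{a+b-m}$. In all other cases the
edge contributes zero.
\end{defin}

Put $R=\Q[t]$ with $\deg t=m$, and $\bA=R[x]/(x^m-t)$. In the basis
$1,x,\dots,x^{m-1}$ the differential of $\bC(\G):=C(\G;\bA)$ is $d+t\Phi$. Hence
$\Phi^2=0$ and $d\Phi+\Phi d=0$. Setting $t=0$ gives the complex over $\A_m$, and
setting $t=1$ gives the filtered complex with differential $\Phi+d$.

As a bounded complex of finitely generated free graded $R$-modules, $\bC(\G)$ is a
direct sum of complexes of the forms
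\begin{equation}\label{pieces}
R\qquad\text{and}\qquad R\stackrel{t^r}{\longrightarrow}R,\quad r\geqslant 0.
\end{equation}
A summand with $r\geqslant 1$ contributes one class to some $H^{i,j}(\G)$ and one to
$H^{i+1,j-rm}(\G)$. In the spectral sequence of the filtered complex, which has
$E_1=H^{*,*}(\G)$, these two classes are cancelled by the differential $d_r$.

\begin{defin}
Such a summand is a {\it knight move of length} $r$. Let $\ell_m(\G)$ be the largest
length of a knight move of $\G$, or $0$ if there is none.
\end{defin}

Thus $\ell_m(\G)$ is the largest $r$ with $d_r\neq0$. It is also the least $r$ such
that $t^r$ annihilates the torsion in the cohomology of $\bC(\G)$. The theorem of
\cite{CCR} gives $\ell_2(\G)\leqslant 1$. Lengths do not change when $\Q$ is replaced
by $\CC$, and we make this replacement from now on. A {\it color} is an $m$-th root
of unity.

Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$. For an
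edge $e=uv$ put
$$h_e:=h_{m-1}(x_u,x_v)=\frac{x_u^m-x_v^m}{x_u-x_v}\,,$$
and define
$$M(\G):=R[x_v : v\in V]\,\big/\,(x_v^m-t,\ h_e),$$
where $v$ and $e$ run over all vertices and edges. The {\it order} of a torsion
element $w\in M(\G)$ is the least $r$ with $t^rw=0$.

\begin{prop}\label{dual}
The module $M(\G)$ is the cokernel of the transpose of the differential
$\bC^0(\G)\to\bC^1(\G)$. Consequently:\\
{\rm 1.} If $M(\G)$ has a torsion element of order $r$, then $\ell_m(\G)\geqslant r$.\\
{\rm 2.} A homogeneous element of $M(\G)$ is torsion if and only if, for $t=1$, it
vanishes on every proper coloring of $\G$.
\end{prop}

\begin{proof}
Let $\varepsilon\colon\bA\to R$ be the coefficient of $x^{m-1}$. The pairing
$\varepsilon(ab)$ is perfect and identifies $\bA$ with its dual. Taking the
coefficient of $y^{m-1}$ in $h_{m-1}(x,y)b(y)$ gives $b(x)$, as one checks for
$b=y^j$ with $0\leqslant j<m$. So the transpose of the multiplication sends $a$ to
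$a(x)h_{m-1}(x,y)$. Since $(x-y)h_{m-1}(x,y)=0$ in $\bA\otimes\bA$, its image is the
ideal generated by $h_{m-1}(x,y)$. This proves the first assertion.

By (\ref{pieces}), the torsion of $M(\G)$ has one summand $R/(t^r)$ for each knight
move of length $r$ starting in $H^0$. This gives part 1.

A homogeneous element of a finitely generated graded $R$-module is torsion exactly
when it vanishes modulo $t-1$. The quotient $M(\G)/(t-1)$ is the algebra of functions
on the proper colorings, because $h_e$ vanishes on a coloring exactly when the ends
of $e$ have different colors. This gives part 2.
\end{proof}

\section{Cohomology of $\Phi+d$}

In this section we extend scalars to $S=\CC[\alpha]$, where $t=\alpha^m$. Then
$x^m-t$ is the product of the factors $x-c\alpha$ over all colors $c$.

\begin{defin}
A {\it precoloring} $\kappa$ assigns colors to the vertices of a subset $U\subset V$.
It need not be proper. The complex $\bC(\G,\kappa)$ is the following quotient of
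$\bC(\G)\otimes_RS$. If a component of a state contains two vertices of $U$ of
different colors, the summand of this state is replaced by zero. In the other
summands we impose the relations $x_u=\kappa(u)\alpha$ for $u\in U$.
\end{defin}

In a surviving state each component meeting $U$ contributes a factor $S$, and each
other component contributes $\bA\otimes_RS$. So $\bC(\G,\kappa)$ is a complex of free
$S$-modules. For $v\notin U$ let $\kappa_c$ be the extension of $\kappa$ that gives
$v$ the color $c$, and let $\pi_c\colon\bC(\G,\kappa)\to\bC(\G,\kappa_c)$ be the
projection.

\begin{lemma}\label{pin}
{\rm 1.} There are chain maps $\iota_c\colon\bC(\G,\kappa_c)\to\bC(\G,\kappa)$ with
$$\sum_c\iota_c\pi_c=\alpha^{m-1},\qquad \pi_c\iota_c=\alpha^{m-1},\qquad
\pi_{c'}\iota_c=0\quad(c'\neq c).$$
{\rm 2.} If $\G$ is the union of edge-disjoint subgraphs $\G_1,\G_2$ whose vertex sets
intersect exactly in $U$, then
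$\bC(\G,\kappa)\cong\bC(\G_1,\kappa)\otimes_S\bC(\G_2,\kappa)$.\\
{\rm 3.} Let $U=V$. Then $\bC(\G,\kappa)$ is a copy of $S$ in dimension $0$ if
$\kappa$ is proper, and is contractible otherwise.
\end{lemma}

\begin{proof}
1. Put $L_c(x)=\frac cm\prod_{c'\neq c}(x-c'\alpha)$. Then $L_c(c\alpha)=\alpha^{m-1}$
and $L_c(c'\alpha)=0$ for $c'\neq c$, so $\sum_cL_c=\alpha^{m-1}$ by interpolation.
The kernel of $\pi_c$ is spanned by the multiples of $x_v-c\alpha$ and by the
summands in which $v$ is joined to a vertex precolored by some $c'\neq c$. The chain
map $L_c(x_v)$ annihilates both. It therefore factors as $\iota_c\pi_c$, and the
three identities follow.

2. Write a state as $s_1\cup s_2$ with $s_i\subset\G_i$. A component disjoint from $U$
is a component of $s_1$ or of $s_2$. A path between two differently colored vertices
of $U$ contains such a path with no interior vertex in $U$, and the latter lies in
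one $s_i$. So the cochain groups agree. The differentials agree if the edges of
$\G_1$ are ordered first.

3. By part 2 the complex is a tensor product over the edges. An edge contributes $S$
in dimension $0$ if its ends have different colors, and
$S\stackrel{1}{\to}S$ otherwise.
\end{proof}

The first consequence is the expected analog of the theorems of Lee \cite{Lee} and
Gornik \cite{Go}. For $m=2$ it is proved in \cite{CCR}.

\begin{theorem}
We have $H^i_{\Phi+d}(\G)=0$ for $i>0$, and $H^0_{\Phi+d}(\G)$ has a basis indexed by
the proper $m$-colorings of $\G$.
\end{theorem}

\begin{proof}
Set $\alpha=1$. By part 1 of Lemma \ref{pin} the complex is the direct sum of the
complexes $\bC(\G,\kappa)$ over all $\kappa$ defined on $V$. Now apply part 3.
\end{proof}

\subsection*{The length of the spectral sequence}

\begin{theorem}\label{upper}
For every graph, $\ \ell_m(\G)\leqslant\frac{m-1}{m}\,\td(\G)$.
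\end{theorem}

\begin{proof}
Let $o(\G,\kappa)$ be the least $j$ such that $\alpha^j$ annihilates the torsion in
the cohomology of $\bC(\G,\kappa)$. For $U=\emptyset$ it equals $m\,\ell_m(\G)$. We
prove
$$o(\G,\kappa)\leqslant(m-1)\td(\G-U)$$
by induction on $|V\setminus U|$. For $U=V$ this is part 3 of Lemma \ref{pin}.

Case A. $\G-U$ is disconnected. Write $\G=\G_1\cup\G_2$ as in part 2 of the lemma,
with both graphs $\G_i-U$ non-empty. By the K\"unneth formula $o(\G,\kappa)$ is at
most the larger of the numbers $o(\G_i,\kappa)$, and the induction hypothesis applies.

Case B. $\G-U$ is connected. Choose $v$ with $\td(\G-U-v)=\td(\G-U)-1$. If $a$ is a
torsion class, then so is each $\pi_c(a)$, and $\alpha^{m-1}a=\sum_c\iota_c\pi_c(a)$.
Hence $o(\G,\kappa)\leqslant m-1+\max_co(\G,\kappa_c)$, which completes the induction.
\end{proof}

\section{Long Knight Moves}

For a class $\cG$ of graphs let $\ell_m(\cG,n)$ be the maximum of $\ell_m(\G)$ over
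the graphs $\G\in\cG$ with at most $n$ vertices.

\begin{theorem}[Long Knight Moves]\label{main}
Let $m\geqslant3$, and let $\cG$ be a minor-closed class of graphs.\\
{\rm 1.} If $\cG$ is the class of all graphs, then $\ell_m(\cG,n)=\Theta(n)$.\\
{\rm 2.} If $\cG$ contains all planar graphs but not all graphs, then
$\ell_m(\cG,n)=\Theta(\sqrt n)$.\\
{\rm 3.} If $\cG$ omits a planar graph, then $\ell_m(\cG,n)=O(\log n)$. If it still
contains all planar graphs of tree-width three, then $\ell_m(\cG,n)=\Theta(\log n)$.
\end{theorem}

The implied constants depend on $m$ and $\cG$. The proof takes up the rest of the
section, where $m\geqslant3$. We construct a torsion element of $M(\G)$, give a
criterion for its order to be large, and apply the criterion to two families of
graphs.

\subsection*{A torsion element}

\begin{defin}
A set $Z$ of pairwise non-adjacent vertices of degree three is a {\it rainbow set}
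if, in every proper $m$-coloring of $\G-Z$, the neighbors of some $z\in Z$ have three
different colors. For such a set put
$$w_Z:=\prod_{z\in Z}h_{m-3}(x_z,x_{z'},x_{z''},x_{z'''})\ \in\ M(\G),$$
where $z',z'',z'''$ are the neighbors of $z$.
\end{defin}

\begin{lemma}\label{torsion}
The element $w_Z$ is torsion.
\end{lemma}

\begin{proof}
In a proper coloring of $\G$, some $z\in Z$ and its neighbors carry four distinct
roots of $x^m-1$. The value of $h_{m-3}$ at four distinct points is the third divided
difference of $x^m-1$ at these points, so here it is zero. Apply part 2 of
Proposition \ref{dual}.
\end{proof}

For $m=3$ the lemma says that $\G$ is not $3$-colorable and $w_Z=1$. For
$m\geqslant4$ the graph may have many colorings.

\subsection*{Designs and local colorings}

A {\it Boolean system} consists of a finite set $Y$ of variables with values in
$\{0,1\}$ and a list of constraints. Each constraint involves a specified subset of
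$Y$. An assignment $y\in\{0,1\}^Y$ is {\it valid on} $X\subset Y$ if it satisfies all
the constraints that involve only variables from $X$.

\begin{defin}
A {\it design of degree} $D$ is a linear functional $\EE$ on the functions
$f\colon\{0,1\}^Y\to\CC$ with $\EE(1)=1$ and the following property. If
$|X|\leqslant D$, the function $f$ depends only on the variables in $X$, and $f$
vanishes on all assignments valid on $X$, then $\EE(f)=0$.
\end{defin}

Such an $f$ is a linear combination of indicators of assignments to $X$, each of
which violates a constraint. So it is enough to check the property on functions of
$X$ that vanish wherever one given constraint within $X$ holds.

\begin{defin}
Let $\G$ have no isolated vertices, and let $Z$ be a rainbow set. A {\it $k$-local
coloring} of $(\G,Z)$ assigns to every $y\in\{0,1\}^Y$ a color $\gamma_u(y)$ for each
$u\notin Z$, and a set $\gamma_z(y)$ of two colors for each $z\in Z$. For every edge
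$e$ there must be a set $X_e\subset Y$ with $|X_e|\leqslant k$ such that
\begin{itemize}
\item the values of $\gamma$ at both ends of $e$ depend only on the variables in $X_e$;
\item if $y$ is valid on $X_e$, then $\gamma_u(y)\neq\gamma_v(y)$ when $e=uv$ is an edge
of $\G-Z$, and $\gamma_u(y)\in\gamma_z(y)$ when $e=uz$ with $z\in Z$.
\end{itemize}
\end{defin}

\begin{prop}\label{criterion}
Suppose that $(\G,Z)$ has a $k$-local coloring over a Boolean system with a design of
degree $D$. Then the order of $w_Z$ is greater than $D/(km)$.
\end{prop}

\begin{proof}
For each $y$ and each vertex $v$ we define a linear functional $\lambda_v^y$ on
$\CC[x_v]$. If $v\notin Z$, it is the evaluation at $\gamma_v(y)$. If $v\in Z$, it is
the divided difference at the $m-2$ colors outside $\gamma_v(y)$:
$$\lambda_v^y(f)=\sum_{c\notin\gamma_v(y)}\frac{f(c)}
{\prod_{c'\notin\gamma_v(y),\,c'\neq c}(c-c')}\,.$$
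Put $b_v=0$ for $v\notin Z$ and $b_v=m-3$ for $v\in Z$. In both cases
\begin{equation}\label{low}
\lambda_v^y(x_v^j)=0\quad(j<b_v),\qquad\lambda_v^y(x_v^{b_v})=1 .
\end{equation}
Let $\lambda^y$ be the tensor product of these functionals. It has three properties.

First, $w_Z$ is homogeneous of degree $B=\sum_vb_v$ and contains $\prod_vx_v^{b_v}$
with coefficient $1$. By (\ref{low}) its other monomials are annihilated, so
$\lambda^y(w_Z)=1$. Second, $\lambda^y$ is a linear combination of evaluations at
colorings, so it annihilates the multiples of $x_v^m-1$. Third, if $y$ is valid on
$X_e$, all these colorings give different colors to the ends of $e$. In this case
$\lambda^y$ annihilates the multiples of $h_e$.

Suppose that $t^rw_Z=0$ in $M(\G)$ and $krm\leqslant D$. Write $t^rw_Z$ as a
homogeneous combination of the relations and set $t=1$. We get
$$w_Z=\sum_eg_eh_e+\sum_vg_v(x_v^m-1),\qquad\deg g_e\leqslant B+rm-(m-1).$$
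Hence $\sum_e\lambda^y(g_eh_e)=1$ for all $y$.

Fix an edge $e$ and a monomial $g=\prod_vx_v^{j_v}$ of $g_e$, and put
$f(y)=\lambda^y(gh_e)$. This is the product of a function of the variables in $X_e$
and of the factors $\lambda_v^y(x_v^{j_v})$ for $v\notin e$. If $j_v<b_v$ for one of
these $v$, then $f=0$. Otherwise, since at most one end of $e$ lies in $Z$,
$$\sum_{v\notin e}(j_v-b_v)\leqslant\deg g-B+(m-3)<rm .$$
By (\ref{low}), fewer than $rm$ of these factors differ from $1$, and each depends on
at most $k$ variables. So $f$ depends only on a set $X\supset X_e$ of at most
$krm\leqslant D$ variables. By the third property it vanishes on the assignments
valid on $X$, and therefore $\EE(f)=0$. Summing over $g$ and $e$ gives $\EE(1)=0$,
a contradiction.
\end{proof}

We need two known designs. The first is Grigoriev's, for Tseitin's parity
contradictions \cite{Gr}. The second gives the logarithmic bound of Buss and Pitassi
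for the induction principle \cite{BP}; we use its description by reversible pebbling
\cite{RMNR}.

\begin{lemma}\label{designs}
{\rm 1.} Let $\Lambda$ be a connected graph with $N\geqslant3$ vertices. Take a
variable for each edge, and prescribe at each vertex the parity of the sum of the
incident variables. This system has a design of degree $\beta(\Lambda)-1$.\\
{\rm 2.} The system with variables $y_0,\dots,y_K$ and constraints $y_0=1$,
$y_i\leqslant y_{i+1}$, $y_K=0$ has a design of degree $D$ if $K\geqslant2^D-1$.
\end{lemma}

\begin{proof}
1. The functions $\chi_F=\prod_{e\in F}(-1)^{y_e}$ form a basis, and the constraint at
$p$ reads $\chi_{\partial\{p\}}=\epsilon_p$ for some sign $\epsilon_p$. Put
$\EE(\chi_F)=\prod_{p\in U}\epsilon_p$ if $F=\partial U$ with $|U|<N/3$, and
$\EE(\chi_F)=0$ otherwise. Such a set $U$ is unique, because $\Lambda$ is connected.

Let $X\supset\partial\{p\}$ and $|X|<\beta(\Lambda)$. The functions of $X$ that vanish
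where the constraint at $p$ holds are spanned by $\chi_F-\epsilon_p\chi_{F'}$, where
$F\subset X$ and $F'=F\,\triangle\,\partial\{p\}$. If $F$ is not of the form
$\partial U$, then neither is $F'$, and $\EE$ vanishes on both terms. If
$F=\partial U$, then $|F|<\beta(\Lambda)$ lets us choose $|U|<N/3$. The set
$U'=U\,\triangle\,\{p\}$ has $|U'|\leqslant2N/3$ and
$|\partial U'|=|F'|<\beta(\Lambda)$, so $|U'|<N/3$ as well. Hence
$\EE(\chi_F)=\epsilon_p\EE(\chi_{F'})$.

2. A {\it move} on a set $P\subset\{0,\dots,K\}$ adds or removes the element $0$, or
adds or removes $i+1$ provided that $i\in P$. Call $P$ {\it reachable} if it is
obtained from $\emptyset$ by moves through sets with at most $D$ elements. All
elements of a reachable set are less than $2^D-1$ \cite{CDG}, so $K$ is not one of
them. Put $y_P=\prod_{i\in P}y_i$, and let $\EE(y_P)$ be $1$ if $P$ is reachable and
$0$ otherwise. Moves are reversible, so $\EE$ annihilates $y_P(1-y_0)$,
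$y_Py_i(1-y_{i+1})$ and $y_Py_K$ whenever these involve at most $D$ variables. These
functions span all that have to be checked.
\end{proof}

\subsection*{Triangulated surfaces}

Let $\Lambda$ be a connected graph with $N\geqslant3$ vertices, all of degree at most
four. Replace each vertex by a square cut into two triangles. Replace each edge $pq$
by a strip with vertices $c_0,\dots,c_L$ and triangles $c_ic_{i+1}c_{i+2}$, where
$0\leqslant i\leqslant L-2$. Glue $c_0c_1$ to a side of the square $p$ and
$c_{L-1}c_L$ to a side of the square $q$, using each side at most once. Take $L=6$ for
one edge and $L=7$ for all the others. The result is a triangulated surface $\Sigma$
with an odd number of triangles. Its boundary consists of the unused sides and the
edges $c_ic_{i+2}$, and contains all the vertices.

The graph $\G(\Lambda)$ consists of the boundary of $\Sigma$ and of a new vertex inside
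each triangle, joined to its three corners. Let $Z$ be the set of new vertices. This
graph has at most $26N$ vertices and $O(N)$ edges. If $\Lambda$ is planar, we do the
gluing in the plane, and then $\G(\Lambda)$ is planar.

\begin{theorem}\label{surface}
The set $Z$ is a rainbow set of $\G(\Lambda)$, and the order of $w_Z$ is at least
$\beta(\Lambda)/(7m)$.
\end{theorem}

\begin{proof}
Take a proper coloring of the boundary of $\Sigma$, and suppose that no triangle has
three different colors. Then each triangle has $0$ or $2$ sides with differently
colored ends. In the sum over all triangles, interior edges are counted zero or two
times and boundary edges once. So the number of boundary edges is even. But it has
the same parity as the number of triangles, which is odd. Hence $Z$ is a rainbow set.

Take a variable $y_e$ for each edge of $\Lambda$. In the strip of $e$, label the side
$c_0c_1$ by $y_e$ and the side $c_{L-1}c_L$ by $y_e+L-1$ modulo $2$. Label the unused
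sides of the squares by $1$. The constraint at $p$ is that the four labels on the
square $p$ have an even sum. By Lemma \ref{designs} this system has a design of degree
$\beta(\Lambda)-1$.

We construct a $7$-local coloring using three fixed colors. If the constraint at $p$
holds, color the corners of the square $p$ by the first two colors, so that the ends
of a side differ exactly when its label is $1$. To make this unique, give a chosen
corner the first color.

If the constraints at both ends of $e=pq$ hold, cut the sequence $c_0,\dots,c_L$ into
runs:
$$\{c_0,c_1\},\{c_2,c_3\},\dots\ \text{ if }y_e=0,\qquad
\{c_0\},\{c_1,c_2\},\{c_3,c_4\},\dots\ \text{ if }y_e=1 .$$
The ends of $c_0c_1$, or of $c_{L-1}c_L$, lie in the same run exactly when the label of
this side is $0$. So each run that meets a square already has a well-defined color.
Since $L\geqslant6$, the run $\{c_2,c_3\}$ or $\{c_3,c_4\}$ meets neither square. With
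three colors available, we can therefore color the remaining runs, by a fixed rule, so
that consecutive runs have different colors. Then $c_i$ and $c_{i+2}$ have different
colors, and each triangle of the strip has exactly two colors.

For $z\in Z$ inside a square let $\gamma_z$ consist of the first two colors. For $z$
inside a strip let it consist of the two colors of its triangle. Where a required
constraint fails, use a fixed default value. For an edge of $\G(\Lambda)$ in the square
$p$, the two conditions on a local coloring hold with the variables at $p$. For an edge
in the strip $pq$ they hold with the variables at $p$ or $q$, of which there are at
most $7$. Proposition \ref{criterion} now gives $7mr>\beta(\Lambda)-1$ for the order
$r$ of $w_Z$.
\end{proof}

\subsection*{Ladders}

The graph $T_K$ consists of two paths $p_0\dots p_{K+1}$ and $q_0\dots q_K$, the edges
$p_0q_0$ and $q_Kp_{K+1}$, and vertices $z_0,\dots,z_K$, where $z_i$ is joined to $p_i$,
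$p_{i+1}$ and $q_i$. It is planar and has $3K+4$ vertices. The sets
$\{p_i,p_{i+1},q_i,z_i\}$ and $\{p_{i+1},q_i,q_{i+1}\}$ form a path decomposition, so its
tree-width is at most three.

\begin{prop}\label{ladder}
If $K\geqslant2^D-1$, then $\ell_m(T_K)>D/(2m)$.
\end{prop}

\begin{proof}
Let $Z=\{z_0,\dots,z_K\}$. Suppose that in a proper coloring of $T_K-Z$ no $z_i$ has
neighbors of three colors. Then $q_i$ has the color of $p_i$ or of $p_{i+1}$. The edge
$p_0q_0$ forces the second option for $i=0$, and the edge $q_iq_{i+1}$ passes it from
$i$ to $i+1$. This contradicts the edge $q_Kp_{K+1}$, so $Z$ is a rainbow set.

Use the second system of Lemma \ref{designs}. Color the path $p_0\dots p_{K+1}$
periodically with three colors, and let $\gamma_{z_i}$ consist of the colors of $p_i$
and $p_{i+1}$. Give $q_i$ the color of $p_i$ if $y_i=0$ and that of $p_{i+1}$ if
$y_i=1$. The edge $q_iq_{i+1}$ is monochromatic only if $y_i>y_{i+1}$, the edge
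$p_0q_0$ only if $y_0=0$, and the edge $q_Kp_{K+1}$ only if $y_K=1$. So this is a
$2$-local coloring, and Propositions \ref{criterion} and \ref{dual} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds follow from Theorem \ref{upper}, the inequality $\td(\G)\leqslant n$,
and the results quoted in Section 1. The lower bound in part 3 is Proposition
\ref{ladder}. For part 1 apply Theorem \ref{surface} to cubic graphs $\Lambda$ with
$\beta(\Lambda)\geqslant cN$.

For part 2 let $\Lambda$ be the $k\times k$ grid, so that $\G(\Lambda)$ is planar with at
most $26k^2$ vertices. It remains to see that $\beta(\Lambda)\geqslant k/2$. If
$|\partial U|<k/2$, then fewer than $k/2$ rows and fewer than $k/2$ columns meet both $U$
and its complement. Every other row crosses every other column, so they all lie on the
same side of the partition. The opposite side then has fewer than $k^2/4<N/3$ vertices.
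\end{proof}

\section{Applications}

We first relate the top class to Nullstellensatz certificates. We then show that
subdivisions of a graph detect its tree-width, and extend the linear bound to other
algebras. Finally, a deletion-contraction argument shows that every length occurs.

\subsection{The top class and the Nullstellensatz}

The group $H^{0,(m-1)n}(\G)$ is spanned by the {\it top class}
$\omega=x^{m-1}\otimes\dots\otimes x^{m-1}$. If $\G$ is not $m$-colorable, Hilbert's
Nullstellensatz gives an identity
$$1=\sum_eg_eh_e+\sum_vg_v(x_v^m-1).$$
Let $\nu_m(\G)$ be the least $D$ for which there is such an identity with all summands
of degree at most $D$.

\begin{theorem}\label{null}
If $\G$ is not $m$-colorable, the knight move starting at $\omega$ has length exactly
$\nu_m(\G)/m$.
\end{theorem}

\begin{proof}
Choose a homogeneous basis of $\bC^0(\G)$ adapted to (\ref{pieces}). Exactly one basis
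vector has degree $(m-1)n$, and modulo $t$ it is a multiple of $\omega$. The dual basis
vector has the lowest possible degree, so it is a multiple of $1$ under the
identification in Proposition \ref{dual}. Thus the length of the move is the order $r$
of $1\in M(\G)$.

A homogeneous expression of $t^r$ through the relations gives, at $t=1$, an identity of
degree at most $rm$. Conversely, in an identity of degree $D$ we may keep in each
summand only the terms whose degree is divisible by $m$. Homogenizing with $t$ then
shows that $t^{\lfloor D/m\rfloor}=0$ in $M(\G)$. Hence $\nu_m(\G)=rm$.
\end{proof}

So the knight move theorem for $m=2$ contains the fact that a non-bipartite graph has
a certificate of degree two. For $m=3$, Theorems \ref{upper} and \ref{surface} show that
the maximum of $\nu_3$ over non-$3$-colorable planar graphs with at most $n$ vertices is
$\Theta(\sqrt n)$.

\subsection{Subdivisions and tree-width}

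By a {\it subdivision} we mean here one in which each edge is subdivided at most once.

\begin{theorem}\label{minor}
Let $m\geqslant3$. If $\G_0$ is a minor of $\G$, then $M(\G_0)$ is isomorphic, as an
ungraded $R$-module, to a direct summand of $M(\G')$ for some subdivision $\G'$ of $\G$.
\end{theorem}

\begin{proof}
Choose disjoint trees in $\G$ to be contracted to the vertices of $\G_0$, and for each
edge of $\G_0$ one edge of $\G$ representing it. Let $\G_1$ be the spanning subgraph
formed by the representing edges, and obtain $\G'$ by subdividing all the other edges.
Put $B=M(\G_1)$. Then $M(\G')$ is the tensor product over $B$ of the modules
$$W_{uv}=B[x]\,\big/\,\big(x^m-t,\ h_{m-1}(x,x_u),\ h_{m-1}(x,x_v)\big),$$
one for each subdivided edge $uv$.

Since $(x-x_u)h_{m-1}(x,x_u)=x^m-t$, the module $W_{uv}$ is the quotient of $B^m$ by the
$B$-span of $(1,x_u,\dots,x_u^{m-1})$ and $(1,x_v,\dots,x_v^{m-1})$. The difference of
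these vectors has the form $(x_u-x_v)(0,1,*,\dots,*)$. Therefore
$$W_{uv}\cong B/(x_u-x_v)\ \oplus\ B^{m-2}.$$
Choose the first summand for the edges of the trees, and a copy of $B$ for the other
subdivided edges. The resulting summand of $M(\G')$ is the module $M$ of the union of
$\G_0$ with some isolated vertices. This is a direct sum of copies of $M(\G_0)$.
\end{proof}

\begin{cor}\label{treewidth}
For $m\geqslant3$ there are constants $c,C,\eta>0$ such that every graph $\G$ with $n$
vertices and tree-width $w\geqslant1$ satisfies
$$cw^\eta-1\ \leqslant\ \max_{\G'}\ell_m(\G')\ \leqslant\ Cw\log n,$$
where $\G'$ runs over the subdivisions of $\G$.
\end{cor}

\begin{proof}
A subdivision has at most $n^2$ vertices and tree-width at most $\max(w,2)$, so
Theorem \ref{upper} gives the upper bound. For large $w$, the graph $\G$ has the minor
$\G(\Lambda)$, where $\Lambda$ is a grid whose side has order $w^{\theta/2}$. Theorems
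\ref{surface} and \ref{minor} give the lower bound.
\end{proof}

\begin{rem}\label{cubic}
The graph $\G(\Lambda)$ is a minor of a graph with $O(N)$ vertices and maximal degree
three, which can be taken planar if $\Lambda$ is. By Theorem \ref{minor}, the orders $n$
and $\sqrt n$ in Theorem \ref{main} are reached by graphs of maximal degree three. These
graphs are $3$-colorable by Brooks' theorem. So even for $m=3$, long moves occur in
colorable graphs.
\end{rem}

\subsection{Other algebras}

Let $\mathcal C$ be the algebra of functions on a set of $m$ colors, with a filtration
$$\CC\cdot1=F_0\subset F_1\subset\dots\subset F_s=\mathcal C,\qquad F_iF_j\subset F_{i+j}.$$
Suppose that the associated graded algebra $\A$ has Poincar\'e duality: its part of degree
$s$ is one-dimensional, and the product pairing into it is perfect. The algebras $\A_m$
arise in this way. The filtration gives a spectral sequence from the chromatic cohomology
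over $\A$ to that over $\mathcal C$, with differentials of bidegrees $(1,-j)$.

\begin{theorem}\label{frobenius}
If $m\geqslant3$, the largest $j$ that occurs for a non-zero differential on graphs with at
most $n$ vertices is $\Theta(n)$. Hence $j$ is bounded on all graphs if and only if
$\dim\A\leqslant2$.
\end{theorem}

\begin{proof}
Use the Rees algebra $\bA=\bigoplus_jF_j\alpha^j$ over $S=\CC[\alpha]$. As in
(\ref{pieces}), the numbers $j$ are the exponents of the summands $S/(\alpha^j)$ in the
cohomology over $\bA$. Let $1_c\in\mathcal C$ be the indicator of the color $c$. In
Section 3 replace the relation $x_u=c\alpha$ by the evaluation $\bA\to S$ at $c$, and
replace $L_c$ by $\alpha^s1_c$. The proofs of Lemma \ref{pin} and Theorem \ref{upper} then
give $j\leqslant s\cdot\td(\G)\leqslant sn$.

Choose a homogeneous basis of $\bA$ containing $1$, and let $\varepsilon$ be the
coefficient of its element of degree $s$. The pairing $\varepsilon(ab)$ is perfect, since
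it is homogeneous and perfect modulo $\alpha$. The transpose of the multiplication is a
bimodule map, so its image is the ideal generated by the image $h$ of $1$. This element
has degree $s$, and for $\alpha=1$ it is $\sum_c1_c\otimes1_c/\varepsilon(1_c)$. So
Proposition \ref{dual} holds with $M(\G)=\bA^{\otimes V}/(h_e)$.

Let $\G$ be obtained by joining every vertex of $\G(\Lambda)$ to every vertex of a clique
of size $m-3$. Since $\G(\Lambda)$ is not $3$-colorable, $\G$ is not $m$-colorable, and
$1\in M(\G)$ is torsion. Take the local coloring from the proof of Theorem \ref{surface}.
Give each $z\in Z$ the one of its three colors that is not in $\gamma_z$, and give the
clique the other $m-3$ colors.

If $\alpha^j=0$ in $M(\G)$, then for $\alpha=1$ we have $1=\sum_eg_eh_e$, where each $g_e$
is a combination of basis tensors with fewer than $j$ non-constant factors. Evaluate this
identity on the coloring given by $y$. Each term becomes a function of at most $7j$
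variables that vanishes when $y$ is valid on these variables. Applying the design gives a
contradiction unless $7j\geqslant\beta(\Lambda)$. Now take $\Lambda$ cubic with
$\beta(\Lambda)\geqslant cN$.

For $m=1$ there are no differentials, and for $m=2$ the theorem of \cite{CCR} gives
$j\leqslant2s$.
\end{proof}

\subsection{Deletion-contraction inequality for the length}

\begin{theorem}
For every edge $e$ of a graph $\G$, $\ \ell_m(\G)\leqslant\ell_m(\G-e)+1$.
\end{theorem}

\begin{proof}
Let $e=uv$. The complex $\bC(\G/e)$ is the quotient of $\bC(\G-e)$ by the multiples of
$x_u-x_v$, and $\mu$ is induced by the projection. Multiplication by $x_uh_e/m$ annihilates
these multiples, so it defines a chain map $\bC(\G/e)\to\bC(\G-e)$. Its composition with
the projection is multiplication by $x_u^m=t$. Thus $t$ annihilates the cokernel of $\mu$.

Let $a$ be a torsion class in the cohomology of $\bC(\G)$, and let $r=\ell_m(\G-e)$. Then
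$t^ra$ maps to zero in the cohomology of $\bC(\G-e)$. By the long exact sequence it comes
from the cokernel of $\mu$, so $t^{r+1}a=0$.
\end{proof}

\begin{cor}
For all $m\geqslant3$ and $r\geqslant1$ there is a planar graph of maximal degree at most
three for which $d_r\neq0$ and all later differentials vanish.
\end{cor}

\begin{proof}
By Remark \ref{cubic} some such graph has $\ell_m\geqslant r$. Delete its edges one at a
time. At each step $\ell_m$ drops by at most one, and at the end it is zero. So it takes
the value $r$.
\end{proof}

\end{document}
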